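\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}

\def\B{{\mathbb{B}}}
\def\D{{\mathbb{D}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\N{{\mathbb{N}}}
\def\cO{{\mathcal{O}}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Wild boundary behaviour along non-rectifiable paths]{Wild boundary behaviour along non-rectifiable paths: critical regularity and growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a bounded pseudoconvex domain in $\C^N$, $N\geq2$. Charpentier and Kosi\'nski showed that a generic holomorphic function on $D$ has maximal cluster set along every path of finite length to the boundary. We prove that this holds for the paths of finite weak $\Phi$-variation if and only if $\limsup_{a\to0}\Phi(a)/a^2=\infty$. In particular, it holds for the paths of finite $p$-variation when $p<2$ and fails when $p>2$. In the ball, such functions can be chosen with doubly exponential growth, and growth of this type is necessary. For each $1\le p<2$ we also find the exact growth needed for a function to be unbounded along all paths of finite $p$-variation. As a consequence, no bounded holomorphic function on the ball has a complete level set, which answers a question of Alarc\'on.
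\end{abstract}

\maketitle

\section{Introduction}

Throughout, $N\geq 2$, $\B_N$ is the open unit ball of $\C^N$, $\D$ is the unit disc, and $\cO(D)$ is the Fr\'echet space of holomorphic functions on a domain $D$. A \emph{path to $bD$} is a continuous map $\gamma:[0,1)\to D$ that eventually stays outside each compact subset of $D$. A function $f$ has \emph{maximal cluster set} along $\gamma$ if every point of $\C\cup\{\infty\}$ is the limit of $f(\gamma(t_n))$ for some sequence $t_n\to1$.

Some functions in $\cO(\D)$ have maximal cluster set along every path ending at a point of the circle, by a theorem of Boivin, Gauthier and Paramonov \cite{BGP}. Globevnik and Stout \cite{GS} showed that nothing of the kind exists in $\B_N$, so that in several variables the paths must be restricted. In his work on Yang's problem, Globevnik \cite{G1,G2} constructed on each pseudoconvex domain a holomorphic function that is unbounded along all paths of finite length to the boundary. Its level sets are \emph{complete}: they contain no such path. Charpentier and Kosi\'nski \cite[Theorem A]{CK} then proved that the functions with maximal cluster set along all these paths form a residual, densely lineable and spaceable subset of $\cO(D)$. The last two terms mean that the set contains, once $0$ is added, a dense subspace and a closed subspace of infinite dimension. Alarc\'on and Forstneri\v c \cite[Section 2]{AF} later obtained submersions with this behaviour on any Stein manifold, the length being measured in an arbitrary Riemannian metric. The subject is surveyed in \cite{A}.

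All these results in several variables concern paths of finite length. Our first purpose is to find out how irregular the paths may be. For $a>0$, let $J(\gamma,a)$ be the supremum of the numbers of non-overlapping intervals $[s,t]$ with $|\gamma(t)-\gamma(s)|\geq a$. A \emph{gauge} is a nondecreasing function $\Phi:(0,1]\to(0,\infty)$. We say that $\gamma$ has finite weak $\Phi$-variation, or is a \emph{$\Phi$-path}, if
\[
\sup_{0<a\leq1}\Phi(a)J(\gamma,a)<\infty .
\]
Such a path has a limit as $t\to1$. For $p\geq1$, the \emph{$p$-variation} is the seminorm
\[
\var_p(\gamma)=\sup_{t_0<\dots<t_n}\Big(\sum_{i=1}^n|\gamma(t_i)-\gamma(t_{i-1})|^p\Big)^{1/p}.
\]
Thus $\var_1$ is the length, and $a^pJ(\gamma,a)\leq\var_p(\gamma)^p$.

\begin{thmA}
Let $D\subset\C^N$ be a pseudoconvex domain and $\Phi$ a gauge. Let $\mathcal V_\Phi$ be the set of $f\in\cO(D)$ with maximal cluster set along every $\Phi$-path to $bD$.
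\begin{enumerate}
\item If $\limsup_{a\to0}\Phi(a)/a^2=\infty$, then $\mathcal V_\Phi$ is residual, densely lineable and spaceable in $\cO(D)$.
\item If $\limsup_{a\to0}\Phi(a)/a^2<\infty$ and $D$ is bounded, then $\mathcal V_\Phi$ is empty. In fact, each $f\in\cO(D)$ is constant along some $\Phi$-path to $bD$.
\end{enumerate}
\end{thmA}

The case $\Phi(a)=a$ contains \cite[Theorem A]{CK}. With $\Phi(a)=a^2\log(e/a)$, we see that a generic function has maximal cluster set along every path of finite $p$-variation for some $p<2$, and so along every H\"older path of exponent greater than $1/2$. On the other hand, the path given by (2) for $\Phi(a)=a^2$ has finite $p$-variation for all $p>2$. Boundedness cannot be omitted in (2), as one sees by taking on $\D\times\C^{N-1}$ a function of $z_1$ provided by \cite{BGP}. Part (1) extends to Stein manifolds (Remark \ref{rem:Stein}).

Part (1) comes from counting, at a single small scale, the oscillations forced by the labyrinths of Alarc\'on, Globevnik and L\'opez \cite{AGL}. These are carried over to $D$ by a proper embedding, as in \cite{G2}. The path in (2) is a Brownian path in a level set of $f$.

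\medskip

Our second purpose is to study the growth of such functions in the ball, which the constructions above do not control. Wild behaviour along almost every radius is compatible with arbitrarily slow growth \cite{Bay,CK}. In the disc, by contrast, Hornblower \cite{Hor} showed that $f$ has asymptotic values at a dense set of points as soon as $\log^+\log^+\max_{|z|=t}|f|$ is integrable on $(0,1)$. For functions with complete level sets, even boundedness had not been excluded: Alarc\'on \cite[Problem 3]{A} asked whether $\B_N$ carries a bounded holomorphic function all of whose level sets are complete.

A \emph{weight} is a continuous, nondecreasing and unbounded function $v:[0,1)\to[e^e,\infty)$. Let $H_v^0$ be the Banach space of those $f\in\cO(\B_N)$ with $f(z)=o(v(|z|))$ as $|z|\to1$, normed by $\|f\|_v=\sup|f(z)|/v(|z|)$. For $0<s<1$, put
\[
I_s(v)=\int_0^1\left(\frac{\log\log v(t)}{1-t}\right)^{s}dt .
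\]

\begin{thmB}
Let $1\leq p<2$ and let $v$ be a weight.
\begin{enumerate}
\item If $I_{(2-p)/2}(v)<\infty$ and $f\in\cO(\B_N)$ satisfies $\|f\|_v<\infty$, then every nonempty level set of $f$ contains a path to $b\B_N$ of finite $p$-variation.
\item If $I_{(2-p)/2}(v)=\infty$, then some $f\in H_v^0$ is unbounded along every path to $b\B_N$ of finite $p$-variation.
\item If $I_{(2-p)/3}(v)=\infty$, then the functions with maximal cluster set along every such path form a residual and densely lineable subset of $H_v^0$.
\end{enumerate}
\end{thmB}

Take $p=1$. Part (1) answers Alarc\'on's question in the negative: a bounded function has no complete nonempty level set at all. By (1) and (2), $H_v^0$ contains a function with complete level sets exactly when $I_{1/2}(v)=\infty$. For $v(t)=\exp\exp\big((1-t)^{-\beta}\big)$ this means $\beta\geq1$, and (3) gives maximal cluster sets as soon as $\beta\geq2$. We do not know whether the exponent in (3) is the best one.

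The main new argument is the proof of (1). It uses a gradient flow that expands volume, so that most trajectories in a variety of moderate volume must approach the sphere quickly. Part (2) uses sums of powers $\langle z,x\rangle^d$ over separated sets, a device familiar from the work of Ryll--Wojtaszczyk and Aleksandrov (see \cite{Ru}). Part (3) uses Runge's method of moving poles, with bounds.

Section \ref{sec:back} gathers the standard tools. Section \ref{sec:proofs} describes the labyrinths and then proves Theorems A and B in turn.

\section{Background}\label{sec:back}

We use three classical facts from several complex variables \cite{Ho,St}. A pseudoconvex domain $D$ has a proper holomorphic embedding into some $\C^n$. A function holomorphic near an $\cO(D)$-convex compact set is a uniform limit there of elements of $\cO(D)$ (the Oka--Weil theorem). Two polynomially convex compact sets that are strictly separated by a real hyperplane have polynomially convex union (Kallin's lemma). We also recall that the polynomials are dense in $H_v^0$.

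For the following facts on complex curves, see \cite{Ch}. The singular points of a curve $V$ are isolated, and the area of $V$ within distance $\epsilon$ of a given point is $O(\epsilon^2)$. Suppose that $V$ is the zero set of $g\in\cO(\B_2)$, $g\not\equiv0$, and let $\mu(t)$ be the mean of $\log|g|$ on the sphere of radius $t$. The formulas of Poincar\'e--Lelong and Jensen give
\begin{equation}\label{eq:Jensen}
\int_t^{t'}\vol(V\cap\rho\B_2)\,\frac{d\rho}{\rho^3}\leq C\big(\mu(t')-\mu(t)\big),\qquad 0<t<t'<1 .
\end{equation}

The next lemma is a classical property of martingales, close to results of L\'evy and of L\'epingle \cite{Le}. We include the short proof.

\begin{lemma}\label{lem:mart}
If $X$ is a bounded continuous martingale in $\R^d$, then almost surely $\sup_{0<a\leq1}a^2J(X,a)<\infty$.
\end{lemma}

\begin{proof}
We have $J(X,a)\leq\sum_iJ(X^i,a/\sqrt d)$. By the Dambis--Dubins--Schwarz theorem \cite[Chapter V, \S1]{RY}, each coordinate $X^i$ is a time change of a real Brownian motion $\beta$, run up to the almost surely finite time $\langle X^i\rangle_\infty$. It is therefore enough to treat $\beta$ on $[0,T]$ for each integer $T\geq1$.

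Let $\tau_0=0$ and let $\tau_{i+1}$ be the first time after $\tau_i$ at which $|\beta-\beta(\tau_i)|=2^{-n}$. The variables $4^n(\tau_{i+1}-\tau_i)$ are independent and have a common law, not depending on $n$, with mean $1$ and finite variance. Chebyshev's inequality gives $\mathbb P(\tau_{2T4^n}\leq T)=O(4^{-n})$. An interval over which $\beta$ changes by at least $3\cdot2^{-n}$ has some $\tau_i$ in its interior. By the Borel--Cantelli lemma, almost surely $J(\beta|_{[0,T]},3\cdot2^{-n})\leq2T4^n$ for all large $n$. Since $J$ is monotone in $a$, the lemma follows.
\end{proof}

Finally, we isolate the category argument, which is a variant of the one in \cite{CK}.

\begin{lemma}\label{lem:Baire}
Let $X$ be a separable Fr\'echet space continuously included in $\cO(D)$. Let $\Gamma_m$, $m\geq1$, be compact subsets of $D$ such that each compact subset of $D$ meets only finitely many of them. Assume the following.
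\begin{enumerate}
\item[$(*)$] Given $c\in\C$, $\epsilon>0$ and a nonempty open set $U\subset X$, for every large $m$ there is $f\in U$ with $|f-c|<\epsilon$ on $\Gamma_m$.
\end{enumerate}
Then the set of $f\in X$ with maximal cluster set along each path that meets all but finitely many $\Gamma_m$ is residual and densely lineable in $X$.
\end{lemma}

\begin{proof}
Let $k,l\geq1$ and $c\in(\mathbb Q+i\mathbb Q)^k$. Consider the sequences $(f_i)\in X^{\N}$ such that, for some $m\geq l$, $\max_{i\leq k}|f_i-c_i|<1/l$ on $\Gamma_m$. They form an open set, which is dense by $(*)$. The sequences that are dense in $X$ form a residual set. By Baire's theorem, some dense sequence $(f_i)$ satisfies all these countably many conditions. Along any path as in the statement, $(f_1,\dots,f_k)$ then clusters at each point of $\C^k$. So every nontrivial linear combination of the $f_i$ has maximal cluster set. Residuality follows from the same argument in $X$, with $k=1$.
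\end{proof}

\section{Proofs of Theorems A and B}\label{sec:proofs}

We write $R_j=1-2^{-j}$. The letter $C$ stands for constants that depend only on the dimension and on the exponents of variation involved.

\subsection{Flat and circular labyrinths}

We work in $\C^n$, $n\geq2$, and treat two cases together. In the \emph{flat} case, which is essentially the construction of \cite{AGL}, put $\lambda(z,x)=\Re\langle z,x\rangle$. In the \emph{circular} case, put $\lambda(z,x)=|\langle z,x\rangle|$. For unit vectors, $d(x,y)=\sqrt{2-2\lambda(x,y)}$ equals $|x-y|$ or $\min_\theta|x-e^{i\theta}y|$ respectively. It is a pseudodistance on the sphere, whose balls of radius $t\leq1$ have measure comparable to $t^{2n-1}$ or $t^{2n-2}$.

Let $0<r\leq1/8$ and let $F$ be a maximal set of unit vectors at mutual distances $d\geq r$. Every unit vector is within distance $r$ of $F$. Comparing measures, we find that $\#F\leq Cr^{-2n}$, and that each point of $F$ has fewer than $M$ others within distance $6r$, for an integer $M=M(n)\geq2$. A greedy colouring thus splits $F$ into sets $F_1,\dots,F_M$, within each of which the mutual distances are at least $6r$.

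The \emph{wall} of radius $\rho\in[1/2,1]$, mesh $r$ and colour $i$ is the union $W$ of the \emph{caps}
\[
W_x=\{z:\ |z|\leq\rho,\ \lambda(z,x)\geq\rho(1-2r^2)\},\qquad x\in F_i .
\]
Its \emph{inner ball} is $\{|z|\leq\rho-8r^2\}$. If $z\in W_{x'}$ and $x'\neq x$, then $d(z/|z|,x')\leq2r$, and so $d(z/|z|,x)\geq4r$. Hence
\begin{equation}\label{eq:sep}
\lambda(z,x)\leq\rho(1-8r^2)\quad\text{on the inner ball and on all caps of $W$ other than $W_x$.}
\end{equation}
For integers $j,k\geq1$, set
\begin{equation}\label{eq:mesh}
r=r(j,k)=(16Mk2^j)^{-1/2},\qquad \rho_l=R_j+8lr^2\quad(0\leq l\leq Mk),
\end{equation}
so that $r\leq1/8$ and $\rho_{Mk}=R_{j+1}$. The \emph{labyrinth} $\Gamma(j,k)$ is the union, over $1\leq l\leq Mk$, of the walls of radius $\rho_l$, mesh $r$ and colour $l$ modulo $M$. It lies in $\{R_j<|z|\leq R_{j+1}\}$.

\begin{lemma}\label{lem:lab}
Let $\gamma$ be a continuous path that starts in $R_j\overline\B_n$, reaches the sphere of radius $R_{j+1}$ and avoids $\Gamma(j,k)$. Between the first times at which $|\gamma|=R_j$ and $|\gamma|=R_{j+1}$, there are $k$ disjoint intervals $[s,t]$ with $|\gamma(t)-\gamma(s)|\geq r/2$.

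In the flat case, $R_j\overline\B_n\cup\Gamma(j,k)$ is polynomially convex.
\end{lemma}

\begin{proof}
Let $t_l$ be the first time at which $|\gamma|=\rho_l$, and let $y_l=\gamma(t_l)/\rho_l$. There are $i\leq M$ and $x\in F_i$ with $d(y_1,x)\leq r$. As $\gamma(t_i)$ is outside the $i$-th wall, $d(y_i,x)>2r$. Therefore
\[
|\gamma(t_i)-\gamma(t_1)|\geq\sqrt{\rho_1\rho_i}\,|y_i-y_1|\geq \tfrac12d(y_i,y_1)\geq r/2 .
\]
The same reasoning applies to each of the $k$ successive groups of $M$ walls.

In the flat case the caps are convex. Add them to $R_j\overline\B_n$ one at a time, by increasing radius. By \eqref{eq:sep}, a real hyperplane strictly separates each new cap from the set already built, so Kallin's lemma applies at each step.
\end{proof}

\subsection{Wild holomorphic functions along $\Phi$-paths}

\begin{proof}[Proof of Theorem A (1)]
Let $\Psi:D\to\C^n$ be a proper holomorphic embedding and let $K_m=\{|\Psi|\leq2^{m-1}\}$. Let $\Lambda_m>0$ be a Lipschitz constant of $2^{-m}\Psi$ on the compact set $K_{m+1}$. The assumption on $\Phi$ allows us to choose $a_m\in(0,1]$ such that
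\[
k_m=\big\lfloor(128M\Lambda_m^2a_m^2)^{-1}\big\rfloor\quad\text{satisfies}\quad k_m\Phi(a_m)\geq m .
\]
Then $r(1,k_m)\geq2\Lambda_ma_m$. Using flat labyrinths, put $\Gamma_m=\Psi^{-1}(2^m\Gamma(1,k_m))$, a compact subset of $K_{m+1}\setminus K_m$.

Suppose that a path $\gamma$ to $bD$ starts in $K_m$ and avoids $\Gamma_m$. Lemma \ref{lem:lab}, applied to $2^{-m}\Psi\circ\gamma$, gives $J(\gamma,a_m)\geq k_m$, whence $\Phi(a_m)J(\gamma,a_m)\geq m$. So every $\Phi$-path to $bD$ meets all but finitely many $\Gamma_m$. By the same lemma $K_m\cup\Gamma_m$ is $\cO(D)$-convex, and the Oka--Weil theorem yields $(*)$ for $X=\cO(D)$. Lemma \ref{lem:Baire} shows that $\mathcal V_\Phi$ is residual and densely lineable.

For spaceability, we first check that a generic $f\in\cO(D)$ is surjective. Fix $g\in\cO(D)$, $m,l\geq1$ and $x\in D\setminus K_m$. If $B$ is a small closed ball centred at $\Psi(x)$, then $K_m\cup\Psi^{-1}(B)$ is $\cO(D)$-convex by Kallin's lemma. Choose $f$ close to $g$ on $K_m$ and to $A(z_1-x_1)$ on $\Psi^{-1}(B)$, with $A$ large. By Rouch\'e's theorem on a small disc through $x$, the range of every function near $f$ contains $l\overline\D$. Thus $\{f:f(D)\supset l\overline\D\}$ has dense interior for each $l$.

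We can therefore pick a surjective $f\in\mathcal V_\Phi$. Since $f$ is open, each compact subset of $\C$ lies in the image of a compact subset of $D$. Hence $\varphi\mapsto\varphi\circ f$ is a topological isomorphism of $\cO(\C)$ onto a closed subspace of $\cO(D)$. A nonconstant entire function $\varphi$ has dense range, so that $\varphi\circ f\in\mathcal V_\Phi$. The space $\{\varphi\circ f:\varphi(0)=0\}$ is as required.
\end{proof}

\begin{rem}\label{rem:Stein}
The proof applies to a connected Stein manifold $D$, with $J$ defined by any Riemannian distance. One only replaces $z_1-x_1$ by a component of $\Psi-\Psi(x)$ with nonzero differential at $x$.

Moreover, $\mathcal V_\Phi$ contains functions without critical points. As in \cite{AF}, we use \cite[Theorem 2.1]{F}: a function holomorphic and noncritical near an $\cO(D)$-convex compact set is a uniform limit there of noncritical elements of $\cO(D)$. These elements form a nonempty $G_\delta$ set, hence a Baire space. The category argument runs in that space if we approximate a noncritical $g$ on $K_m$, and $c+\epsilon g$ on $\Gamma_m$ with $\epsilon\neq0$ small.
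\end{rem}

\begin{proof}[Proof of Theorem A (2)]
Let $D'$ be a component of the intersection of $D$ with a complex affine $2$-plane that meets it. If $f|_{D'}$ is not constant, Sard's theorem provides a nonempty regular fibre, and we let $V$ be one of its components. Otherwise, let $V$ be a component of the intersection of $D'$ with a complex line in that plane. In both cases $V$ is a connected smooth complex curve, closed in $D$, on which $f$ is constant. Since $V$ is bounded, there is a holomorphic covering map $\pi:\D\to V$.

Let $\beta$ be a planar Brownian motion started at $0$, and $\tau$ its exit time from $\D$. The real coordinates of $\pi$ are bounded harmonic functions. So $X_t=\pi(\beta_t)$ converges almost surely as $t\uparrow\tau$, and becomes a bounded continuous martingale when extended by this limit. The limit lies in $bD$. Otherwise it would lie in $V$ and have an evenly covered neighbourhood, and $\beta_t$ would converge inside $\D$. As $\Phi(a)=O(a^2)$ on $(0,1]$, Lemma \ref{lem:mart} shows that $t\mapsto X_{t\tau}$ is almost surely a $\Phi$-path to $bD$ contained in $V$.
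\end{proof}

\subsection{Short paths in varieties of moderate volume}

For a weight $v$, put $L_j=\log\log v(R_j)$. By monotonicity,
\begin{equation}\label{eq:series}
I_s(v)<\infty\iff\sum_jL_j^s\,2^{-j(1-s)}<\infty .
\end{equation}
Theorem B (1) will follow from the next result.

\begin{prop}\label{prop:flow}
Let $V\neq\emptyset$ be either a closed complex submanifold of $\B_N$ of positive dimension, or a closed complex curve in $\B_N$, possibly singular. Let $1\leq p<2$, $s=1-p/2$ and $\ell_j=\log\big(e+\vol(V\cap R_j\B_N)\big)$. If
\[
\sum_j\ell_j^s\,2^{-j(1-s)}<\infty,
\]
then $V$ contains a path to $b\B_N$ of finite $p$-variation.
\end{prop}

For $p=1$ the gradient flow of $|z|^2$ would be enough. For $p>1$ we add auxiliary points that follow the moving point with various delays and pull it back. They limit its displacement on all time scales at once.

\begin{proof}
\emph{Step 1: a flow that expands volume.} Let $V^*$ be the regular part of $V$. Fix $m\geq1$, and put $T=2^m$, $w_k=1/(k(k+1))$ and $\theta_k=2^{-k}/(2N)$. On $V^*\times(2\B_N)^m$, consider the function and the system
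\begin{equation}\label{eq:ode}
\mathcal H(z,a)=|z|^2-\frac12\sum_{k=1}^mw_k|z-a_k|^2,\qquad
\dot z=\nabla^V_z\mathcal H,\quad \dot a_k=\theta_k(z-a_k).
\end{equation}
Here $\nabla^V_z$ is the gradient in $z$ for the induced metric. The coordinates are harmonic on $V^*$, so $\Delta^V|z-b|^2=4\dim_\C V$ for every $b\in\C^N$. The divergence of the vector field in \eqref{eq:ode} is therefore
\[
\Big(4-2\sum_kw_k\Big)\dim_\C V-2N\sum_k\theta_k\geq1 .
\]
Thus the flow at time $t\geq0$ is injective on its domain and has Jacobian at least $e^t$.

We have $|\dot z|\leq5$ and $|a_k(t)|\leq\max(1,|a_k(0)|)$. If a solution does not exist on all of $[0,T]$, then $z(t)$ converges in finite time to a point of $b\B_N$ or to a singular point. In the first case we have a path of finite length to $b\B_N$ and the proof is over. We assume that this happens for no $m$ and no initial datum.

The second case occurs only for a null set of initial data. Indeed, suppose that $z(t)$ tends to a given singular point $x$ by time $T$. For each $\epsilon>0$ there is then an integer $0\leq i<T/\epsilon$ such that the solution exists at time $i\epsilon$ and $|z(i\epsilon)-x|\leq5\epsilon$. The flow does not decrease volume, so for each $i$ these initial data have measure $O(\epsilon^2)$. Their total measure is $O(\epsilon)$. We let $\epsilon\to0$ and recall that there are only countably many singular points.

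\smallskip
\emph{Step 2: the variation of a trajectory.} For a solution on $[0,T]$, put $\mathcal E=1-\mathcal H(z(0),a(0))$. We claim that
\begin{equation}\label{eq:var}
\var_q(z)\leq C\,2^{m(1/q-1/2)}\mathcal E^{1/2}\qquad(1\leq q<2).
\end{equation}
We have $\mathcal H\leq1$ and $\frac{d}{dt}\mathcal H=|\dot z|^2+\sum_kw_k\theta_k|z-a_k|^2$. With $a_0=z$, it follows that
\begin{equation}\label{eq:energy}
\int_0^T\big(2^k|\dot a_k|^2+2^{-k}|z-a_k|^2\big)\,dt\leq C(k+1)^2\mathcal E\qquad(0\leq k\leq m).
\end{equation}
Fix $0\leq k<m$ and let $u=a_k-a_{k+1}$. Partition $[0,T]$ into $2^{m-k}$ intervals $I$ of length $2^k$, and put
\[
e_I=\Big(\int_I\big(2^k|\dot u|^2+2^{-k}|u|^2\big)\,dt\Big)^{1/2}.
\]
By \eqref{eq:energy}, $\sum_Ie_I^2\leq C(k+1)^2\mathcal E$. The length of $u|_I$ and $\inf_I|u|$ are both at most $e_I$, so $|u|\leq2e_I$ on $I$. In a sum defining $\var_q(u)^q$, the increments with both ends in $I$ contribute at most $e_I^q$, and at most two other increments have an end in $I$. Hence, by H\"older's inequality,
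\[
\var_q(a_k-a_{k+1})\leq C\Big(\sum_Ie_I^q\Big)^{1/q}\leq C(k+1)\,2^{(m-k)(1/q-1/2)}\mathcal E^{1/2}.
\]
Also, $a_m$ has length at most $C(m+1)\mathcal E^{1/2}$, by \eqref{eq:energy} and the Cauchy--Schwarz inequality. Since $z=a_m+\sum_{k<m}(a_k-a_{k+1})$ and $q<2$, summing these bounds gives \eqref{eq:var}.

\smallskip
\emph{Step 3: a random sequence of trajectories.} Let $z_1$ be a random point of $V^*$ with bounded density with respect to volume. Given $z_m$, choose $a_1(0),\dots,a_m(0)$ independently and uniformly in the ball of centre $z_m$ and radius $2^{-m}$. Run \eqref{eq:ode} from $z(0)=z_m$ for time $2^m$. Call $\gamma_m$ the resulting path in $V^*$ and $z_{m+1}$ its endpoint.

Suppose that $z_m$ has density at most $\kappa_m$. The initial datum then has density at most $\kappa_m\vol(2^{-m}\B_N)^{-m}$. By Step 1, $\gamma_m$ is almost surely defined, and the flow multiplies this bound by $e^{-2^m}$. Integrating over $a\in(2\B_N)^m$, we see that $z_{m+1}$ has density at most
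\[
\kappa_{m+1}=\kappa_m\,2^{2Nm(m+1)}e^{-2^m}.
\]
Thus $\log\kappa_m=-2^m+O(m^3)$.

Let $j(m)$ be the largest integer $j\in[0,2m]$ with $\ell_j\leq2^{m-1}$. It exists because $\ell_0=1$, and it tends to infinity. The probabilities
\[
\mathbb P\big(|z_m|<R_{j(m)}\big)\leq\kappa_m\exp(2^{m-1})
\]
are summable. So we can fix an outcome for which all the $\gamma_m$ are defined and $1-|z_m|\leq2^{-j(m)}$ for large $m$. For these $m$, the quantity $\mathcal E$ attached to $\gamma_m$ satisfies
\[
\mathcal E_m\leq1-|z_m|^2+4^{-m}\leq3\cdot2^{-j(m)} .
\]

\smallskip
\emph{Step 4: joining the trajectories.} The series $\sum_m2^{ms}2^{-j(m)(1-s)}$ converges. Indeed, the terms with $j(m)=2m$ are summable because $s\leq1/2$. If $j(m)=j<2m$, then $2^m<2\ell_{j+1}$, so the terms of this kind with a given $j$ add up to at most $C\ell_{j+1}^s2^{-j(1-s)}$.

Consequently the numbers $b_m=2^{m(1/p-1/2)}\mathcal E_m^{1/2}$ satisfy $\sum b_m^p<\infty$. Applying \eqref{eq:var} with $p$, and then with some $q\in(p,2)$, we get
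\[
\var_p(\gamma_m)\leq Cb_m,\qquad |z_{m+1}-z_m|\leq C\,2^{-m(1/p-1/q)}b_m .
\]
Let $\gamma$ be the concatenation of the $\gamma_m$, parametrized by $[0,1)$. Let $\sigma$ be the piecewise affine path that agrees with $\gamma$ at the junctions. The second estimate shows that $\sigma$ has finite length. The difference $\gamma-\sigma$ vanishes at the junctions, so an increment of it between two different pieces is the sum of one increment within each of these two pieces. Therefore
\[
\var_p(\gamma-\sigma)^p\leq2^{p-1}\sum_m\big(2\var_p(\gamma_m)\big)^p<\infty .
\]
Thus $\var_p(\gamma)<\infty$. In particular $\gamma$ has a limit, which lies on $b\B_N$ since $|z_m|\to1$.
\end{proof}

\begin{proof}[Proof of Theorem B (1)]
Let $c=f(z_0)$. After restricting $f$ to a two-dimensional linear subspace containing $z_0$, we may assume that $N=2$. If $f\equiv c$, a radius will do. Otherwise $V=\{f=c\}$ is a curve, and \eqref{eq:Jensen} with $g=f-c$, $t=1/2$ and $t'=R_{j+1}$ gives
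\[
\vol(V\cap R_j\B_2)=O\big(2^j\log v(R_{j+1})\big).
\]
Hence $\ell_j\leq L_{j+1}+j+O(1)$. By \eqref{eq:series}, Proposition \ref{prop:flow} applies.
\end{proof}

\subsection{Constructions with prescribed growth}

From now on the labyrinths lie in $\B_N$. Put $\Delta_j=L_j-L_{j-1}$ for $j\geq1$, so that $\sum_{i\leq j}\Delta_i\leq L_j$. For $0<s<1$ we have $L_j^s\leq L_0^s+\sum_{i\leq j}\Delta_i^s$. Changing the order of summation in \eqref{eq:series}, we obtain
\begin{equation}\label{eq:incr}
I_s(v)=\infty\ \Longrightarrow\ \sum_j\Delta_j^s\,2^{-j(1-s)}=\infty .
\end{equation}
We also note that, by \eqref{eq:mesh},
\begin{equation}\label{eq:cost}
k\,r(j,k)^p=(16M)^{-p/2}\,k^{1-p/2}\,2^{-jp/2}.
\end{equation}

Part (2) of Theorem B rests on the following lemma.

\begin{lemma}\label{lem:circ}
There is $C_1=C_1(N)>0$ with the following property. For $k\geq j\geq1$ and $A\geq e$, there is a polynomial $Q$ such that $|Q|\leq1/A$ on $R_j\overline\B_N$, $|Q|\geq A$ on the circular labyrinth $\Gamma(j,k)$, and $\log|Q|\leq e^{C_1k}\log A$ on $\overline\B_N$.
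\end{lemma}

\begin{proof}
Let $P\leq Ckr^{-2N}$ be the total number of caps. To the cap of the $l$-th wall with centre $x$, attach
\[
u_{l,x}(z)=\frac{\langle z,x\rangle}{\rho_l(1-4r^2)} .
\]
On this cap, $|u_{l,x}|\geq1+2r^2\geq e^{r^2}$. On the other caps of the wall and on $\rho_{l-1}\overline\B_N$, \eqref{eq:sep} gives $|u_{l,x}|\leq1-4r^2\leq e^{-r^2}$. Moreover $|u_{l,x}|\leq e^{24(m-l)r^2}$ on $\rho_m\overline\B_N$ for $m>l$, and $|u_{l,x}|\leq e$ on $\overline\B_N$. Put
\[
Q=\sum_{l,x}u_{l,x}^{d_l},\qquad d_l=48^l\big\lceil r^{-2}\log(2AP)\big\rceil,\qquad b_l=d_lr^2 .
\]
On $R_j\overline\B_N$ we have $|Q|\leq Pe^{-b_1}\leq1/A$. Next, $24(m-l)b_l\leq b_m/2$ for $l<m$. So at a point of the $m$-th wall, one term of $Q$ has modulus at least $e^{b_m}$ and all the others have modulus at most $e^{b_m/2}$. As $e^{b_m/2}\geq2AP$, we get $|Q|\geq e^{b_m}-Pe^{b_m/2}\geq A$ there. Finally, $\log|Q|\leq\log P+d_{Mk}$ on $\overline\B_N$. This is at most $e^{C_1k}\log A$, because $r^{-2}\leq16Mk2^k$.
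\end{proof}

\begin{proof}[Proof of Theorem B (2)]
Let $k_j=\lfloor\Delta_j/(2C_1+4)\rfloor$ and $E=\{j\geq1:k_j\geq j\}$. Use \eqref{eq:incr} with $s=1-p/2$. The indices outside $E$ contribute a finite amount, since $\Delta_j=O(j)$ for them. So \eqref{eq:cost} gives $\sum_{j\in E}k_jr(j,k_j)^p=\infty$. By Lemma \ref{lem:lab}, every path to $b\B_N$ of finite $p$-variation meets infinitely many of the circular labyrinths $\Gamma(j,k_j)$, $j\in E$.

We define polynomials $Q_j$ and numbers $S_j=e+\sum_{i\leq j}\sup_{\B_N}|Q_i|$ inductively, starting from $S_0=e$. For $j\notin E$, let $Q_j=0$. For $j\in E$, let $Q_j$ be given by Lemma \ref{lem:circ} with $k=k_j$ and $A=2^jS_{j-1}$. In this case $\log A\leq e^{k_j}\log S_{j-1}$, whence $\log S_j\leq e^{(C_1+2)k_j}\log S_{j-1}$. It follows that $\log\log S_j\leq L_j/2$ for all $j$.

On $R_{j+1}\overline\B_N$ we have $|Q_i|\leq2^{-i}$ for $i>j$, so $f=\sum_jQ_j$ is holomorphic in $\B_N$. For $R_j\leq|z|\leq R_{j+1}$,
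\[
|f(z)|\leq S_j+1\leq\exp(e^{L_j/2})+1=o(v(R_j)),
\]
and thus $f\in H_v^0$. On $\Gamma(j,k_j)$, $j\in E$, we have $|f|\geq(2^j-1)S_{j-1}-1$, which tends to infinity.
\end{proof}

For part (3) we must prescribe values on the walls, and not only make the modulus large. This is possible on flat walls, at a higher cost.

\begin{lemma}\label{lem:flat}
There is $C_2=C_2(N)>0$ with the following property. For a flat wall $W$ of mesh $r$ and $A\geq4$, there is a function $\psi$ holomorphic near $\overline\B_N$ such that $|\psi|\leq1/A$ on the inner ball, $|\psi-1|\leq1/A$ on $W$, and $\log(1+|\psi|)\leq e^{C_2/r}\log A$ on $\overline\B_N$.
\end{lemma}

\begin{proof}
Let $\rho$ be the radius of $W$. The map $z\mapsto\langle z,x\rangle/\rho$ sends $\overline\B_N$ into $2\overline\D$, and the cap $W_x$ into the rectangle
\[
\Sigma=\{1-2r^2\leq\Re\zeta\leq1,\ |\Im\zeta|\leq2r\}.
\]
By \eqref{eq:sep}, it sends the inner ball and the other caps into $\Pi=\{\Re\zeta\leq1-8r^2\}$.

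Let $\mathcal C$ be the boundary of the rectangle obtained by moving each side of $\Sigma$ outwards by $3r^2$. Put $t_0=r^2/2$, and cut $\mathcal C$ into at most $C/r$ arcs $\alpha$ of length at most $t_0/2$. The sum of the functions $\frac1{2\pi i}\int_\alpha\frac{da}{a-\zeta}$ is $1$ on $\Sigma$ and $0$ on $\Pi$. Let $g_0$ be one of them, and $a_0$ a point of its arc. Then $|g_0|\leq1$ for $|\zeta-a_0|>t_0$.

We join $a_0$ to a distant point by a chain $(a_i,t_i)$, $0\leq i\leq\nu$. First follow $\mathcal C$ to the point $1+6t_0$ in steps of length at most $t_0$, keeping $t_i=t_0$. Then put $t_{i+1}=7t_i/6$ and $a_{i+1}=1+6t_{i+1}$, until $t_\nu\geq1$. We have
\[
\nu\leq C/r,\qquad |a_{i+1}-a_i|\leq t_i\leq t_{i+1},\qquad \dist(a_i,\Sigma\cup\Pi)\geq6t_i .
\]
Let $G_0\geq4$ and $G_{i+1}=G_i^4$. Suppose that $g_i$ is holomorphic and bounded by $G_i$ on $\{|\zeta-a_i|>t_i\}$. Then
\[
g_i(\zeta)=\sum_{l\geq0}c_l\Big(\frac{2t_i}{\zeta-a_{i+1}}\Big)^l\quad\text{for }|\zeta-a_{i+1}|>2t_i,\qquad |c_l|\leq G_i .
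\]
Let $g_{i+1}$ be the sum of the terms with $l\leq l_0$, where $G_i^2\leq2^{l_0}<2G_i^2$. Then $|g_{i+1}-g_i|\leq1/G_i$ on $\Sigma\cup\Pi$, and $|g_{i+1}|\leq4G_i^3\leq G_{i+1}$ for $|\zeta-a_{i+1}|>t_{i+1}$. In the end, $g_\nu$ is holomorphic and bounded by $G_0^{4^\nu}$ on $6\D$, and $|g_\nu-g_0|\leq2/G_0$ on $\Sigma\cup\Pi$.

Let $\psi(z)$ be the sum of the functions $g_\nu(\langle z,x\rangle/\rho)$ over all arcs and all caps of $W$. There are at most $P=Cr^{-2N-1}$ terms. The choice $G_0=2PA$ gives the first two estimates, and also $\log(1+|\psi|)\leq(4^\nu+1)\log G_0\leq e^{C_2/r}\log A$.
\end{proof}

\begin{proof}[Proof of Theorem B (3)]
For $\epsilon>0$, let $k_j=\lfloor(\epsilon\Delta_j)^{2/3}2^{-j/3}\rfloor$ and $E=\{j\geq1:k_j\geq1\}$. For $j\in E$, put $r_j=r(j,k_j)$. Then $k_j/r_j\leq4\sqrt M\epsilon\Delta_j$, so we can fix $\epsilon$ such that
\begin{equation}\label{eq:budget}
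(C_2+1)M\sum_{i\in E,\ i\leq j}k_i/r_i\leq L_j/2\qquad(j\geq1).
\end{equation}
With $s=(2-p)/3$ we have
\[
k_j^{1-p/2}2^{-jp/2}\geq(\epsilon\Delta_j)^s2^{-j(1-s)}-2^{-jp/2}.
\]
Hence $\sum_{j\in E}k_jr_j^p=\infty$, by \eqref{eq:incr} and \eqref{eq:cost}. Split $E$ into successive finite blocks $E_m$ with $\sum_{j\in E_m}k_jr_j^p\geq m$. Let $\Gamma_m$ be the union of the flat labyrinths $\Gamma(j,k_j)$, $j\in E_m$. By Lemma \ref{lem:lab}, a path to $b\B_N$ of finite $p$-variation meets all but finitely many $\Gamma_m$. It remains to verify condition $(*)$ of Lemma \ref{lem:Baire} for $X=H_v^0$.

Fix $A\geq4$ and put $\eta=2A^{-1/2}$. List the walls of $\Gamma_m$ by increasing radius as $W^1,\dots,W^\nu$, with meshes $r^{(1)},\dots,r^{(\nu)}$. The inner ball of each wall contains the earlier walls. Define
\[
A_1=A,\qquad\log A_{l+1}=4e^{C_2/r^{(l)}}\log A_l ,
\]
so that $\sum_lA_l^{-1/2}\leq\eta\leq1$. Let $\psi_l$ be given by Lemma \ref{lem:flat} for $W^l$ and $A_l$, and set $h_0=1$, $h_l=h_{l-1}(1-\psi_l)$. Since $1+|\psi_l|\leq A_{l+1}^{1/4}$, induction gives $|h_l|\leq A_{l+1}^{1/2}$ on $\overline\B_N$. Thus $|h_l|\leq A_l^{-1/2}$ on $W^l$, and $|h_l-h_{l-1}|\leq A_l^{-1/2}$ on the inner ball of $W^l$. With $j_m=\min E_m$, the bounded function $\chi_m=1-h_\nu$ therefore satisfies
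\[
|\chi_m-1|\leq\eta\ \text{ on }\Gamma_m,\qquad|\chi_m|\leq\eta\ \text{ on }R_{j_m}\overline\B_N .
\]

Now let $j\geq j_m$ and $R_j\leq|z|\leq R_{j+1}$. Let $W^l$ be the last wall of radius at most $R_{j+1}$. The inner balls of all later walls contain $z$, so $|\chi_m(z)|\leq2+A_{l+1}$. By \eqref{eq:budget}, $\log\log A_{l+1}\leq\log\log A+L_j/2$. Hence
\[
\frac{|\chi_m(z)|}{v(|z|)}\leq\frac{2+\exp(e^{L_j/2}\log A)}{\exp(e^{L_j})},
\]
and the right-hand side tends to $0$ as $j\to\infty$. It follows that $\|\chi_m\|_v\leq\eta$ for all large $m$.

Given a polynomial $g$ and $c\in\C$, put $f=g+(c-g)\chi_m\in H_v^0$. For large $m$, both $\|f-g\|_v$ and $\sup_{\Gamma_m}|f-c|$ are at most $\eta\sup_{\B_N}|c-g|$. Since $\eta$ is arbitrarily small and the polynomials are dense, $(*)$ holds.
\end{proof}

\subsubsection*{A concluding remark}
Two questions are not settled here. Theorem A decides every gauge for the weak variation, and every $p\neq2$ for the $p$-variation. It does not decide the case of finite $2$-variation, because the Brownian paths used in its second part have infinite $2$-variation.

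Also, the growth condition in Theorem B is exact for unboundedness and for completeness of level sets, but a gap remains for maximal cluster sets. Along paths of finite length and with $v(t)=\exp\exp\big((1-t)^{-\beta}\big)$, they are impossible for $\beta<1$ and generic for $\beta\geq2$. We do not know what happens for $1\leq\beta<2$.

\end{document}
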